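\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Nsol}{N_{\mathrm{sol}}}
\newcommand{\uref}{u_{\mathrm{ref}}}

\begin{document}

\begin{frontmatter}

\title{Hidden solitons in the Zabusky--Kruskal experiment:\\ Ordering and counting the modes with an exact quantization rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solitons generated by a cosine wave under the periodic Korteweg--de Vries equation have been counted numerically, and by formal WKB analysis. Here, the counting problem is treated rigorously. For \emph{every} value of the dispersion parameter $\delta$, we prove that the soliton indices of the nonlinear Fourier modes are strictly decreasing. For all $\delta\le0.0367$, we show that the number of solitons is the integer part of an elementary function of $\delta$ plus a remainder of at most $1/8$, and we give explicit bounds on their amplitudes and reference level. This proves that the Zabusky--Kruskal experiment has exactly eight solitons, and it corrects a previously reported count. In addition, the number of hidden modes is shown to grow like a computable multiple of $\ln(1/\delta)$. Finally, the reference level is shown to be a sawtooth function of $\delta$ with infinitely many teeth, which explains its observed non-monotonicity.
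\end{abstract}

\begin{keyword}
Hidden solitons \sep Korteweg--de Vries equation \sep Inverse scattering transform \sep Mathieu equation
\MSC 35Q53 \sep 34B30 \sep 34L15
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Zabusky and Kruskal (ZK) \cite{zk65} saw eight solitons emerge from a cosine wave evolving under the Korteweg--de Vries (KdV) equation. Later simulations by Salupere {\it et al.}\ \cite{smek96} detected further, ``hidden'' ones. The periodic, inverse scattering transform (PIST) makes the distinction precise: each mode has a soliton index $m_j\in(0,1)$, and the modes with $m_j\ge0.99$ are called solitons \cite{ob86}. Christov \cite{c09} computed these indices for seven values of the dispersion parameter $\delta$, and he identified the hidden solitons with modes of intermediate index. He also found that the solitons' reference level is not monotone in $\delta$, and he left the mechanism as an open question.

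How does the spectrum depend on $\delta$ in general? The closest work is that of Deng, Biondini and Trillo \cite{dbt16}, who derived the band widths, and from them the number and amplitudes of the solitons, by formal WKB analysis; see also the experiments in \cite{t16}. The underlying eigenvalue problem is Mathieu's equation. Its semiclassical spectrum is well studied \cite{c84,wk87,du16}, and M\"arz \cite{m92} treated rigorously the energies near the top of the potential, where the hidden modes lie. For fixed coupling and large index, see \cite{a26}. These results are asymptotic. They neither decide the count at a given $\delta$ nor order the indices for all $\delta$, although the usual way of counting takes for granted that the solitons come first.

In the present work, we prove that $m_1>m_2>\cdots$ for all $\delta>0$ (Theorem~\ref{th:order}). We then prove that, with $h=1/(\sqrt3\pi\delta)$,
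\begin{equation}
\Nsol=\left\lfloor\frac{4h}{\pi}-c\ln(16h)+0.202+r\right\rfloor,\qquad |r|\le\frac18,\qquad c=\frac{1}{\pi^2}\ln\cot\frac{\pi}{200}=0.42083\ldots,
\label{eq:main}
\end{equation}
whenever $h\ge5$ (Theorem~\ref{th:count}). To our knowledge, both results are new. The starting point is a pair of functional relations for the modified Mathieu equation due to Zamolodchikov \cite{z12}; see also \cite{fg20,ggm20}. We combine them with the classical Hermite--Biehler idea of writing a phase as a sum over complex zeros. The resulting differential inequalities hold without a small parameter.

The plan is as follows. Sec.~\ref{sec:prob} fixes the notation, and Sec.~\ref{sec:rule} derives an exact quantization rule. The modes are ordered in Sec.~\ref{sec:order} and counted in Sec.~\ref{sec:count}. Sec.~\ref{sec:ref} treats the reference level, and Sec.~\ref{sec:concl} concludes.

\section{Formulation of the problem}\label{sec:prob}

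The ZK problem is
\begin{equation}
u_\tau+uu_\xi+\delta^2u_{\xi\xi\xi}=0,\qquad u(\xi,0)=\cos\pi\xi,\qquad u(\xi+2,\tau)=u(\xi,\tau).
\end{equation}
Its main spectrum consists of the band edges of $-6\delta^2\psi''-\cos(\pi\xi)\psi=\mathcal E\psi$. Setting $v=\pi(\xi-1)/2$ gives Mathieu's equation
\begin{equation}
\psi_{vv}+(a-2q\cos2v)\psi=0,\qquad a=2q\mathcal E,\qquad q=h^2,\qquad h=\frac1{\sqrt3\pi\delta}.
\label{eq:mathieu}
\end{equation}
Let $D(a)$ be half the trace of its monodromy matrix. The roots of $D^2=1$ are the characteristic values $-2q<a_0<b_1<a_1<b_2<\cdots$ \cite[Ch.~28]{dlmf}. In this notation, the soliton index of \cite{c09} and the associated counting function are
\begin{equation}
m_j=\frac{a_j-b_j}{a_j-a_{j-1}},\qquad N(m)=\#\{j\ge1:m_j\ge m\},\qquad \Nsol=N(0.99).
\end{equation}
Writing $N=\Nsol$, the reference level is $\uref=-a_N/(2q)$. The amplitudes, in units of $u$, are $A_j=(a_N-b_j)/q$ for solitons and $A_j=(a_j-b_j)/(4q)$ otherwise.

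\section{Interpretation of the main spectrum as an exact quantization rule}\label{sec:rule}

The substitution $v=\pi/2+iX$ turns Eq.~\eqref{eq:mathieu} into
\begin{equation}
f''=Uf,\qquad U(X)=a+2q\cosh2X.
\end{equation}
By the standard theory of irregular singular points \cite[Ch.~7]{olver}, there is a solution $f$, entire in $X$ and $a$, with
\begin{equation}
f\sim(2he^X)^{-1/2}\exp(-he^X)\qquad(\re X\to+\infty,\ |\im X|\le\pi),
\label{eq:f}
\end{equation}
and this relation may be differentiated. Put $\tilde f(X)=f(-X)$, $(Tf)(X)=f(X+i\pi)$ and $W(f,g)=fg'-f'g$. We define
\[
Q(a)=W(f,\tilde f),\qquad J(a)=W(Tf,\tilde f),\qquad J^*(a)=\overline{J(\bar a)}=W(T^{-1}f,\tilde f).
\]
Both $Q$ and $J$ are $\mathcal O(\exp(C|a|^{1/2}\ln|a|))$. To see this, use the Volterra equation for $f$ on $\re X\ge\frac12\ln|a|$, with $a$ as the perturbation, and Gronwall's inequality on the remaining segment. Hence both functions have genus zero. In particular,
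\begin{equation}
Q(a)=Q(0)\prod_{n\ge1}(1+a/\lambda_n),\qquad Q(0)>0,
\end{equation}
where $\lambda_1<\lambda_2<\cdots$ are the eigenvalues of $-\partial_X^2+2q\cosh2X$ on the line. Comparison with a harmonic oscillator gives $\lambda_1>2q+2h$. For $a>-\lambda_1$, we set
\[
L=\ln Q,\qquad \theta=\arctan Q\in(0,\pi/2),\qquad \alpha_n=1/(a+\lambda_n).
\]
Then $L'=\sum\alpha_n$, so $L$ is increasing and concave, and $2\theta'=L'\sin2\theta$.

\begin{lemma}\label{lem:J}
We have $J+J^*=2DQ$ and $JJ^*=1+Q^2$. All zeros of $J$ lie in the lower half-plane.
\end{lemma}

The two identities are Zamolodchikov's relations \cite{z12,fg20}. We include the short proof.

\begin{proof}
On the space of solutions, $T$ has determinant $1$ and trace $2D$. Thus $T+T^{-1}=2D$, which gives the first identity. By Eq.~\eqref{eq:f} and reflection, $W(f,Tf)=W(\tilde f,T\tilde f)=-i$. The Pl\"ucker identity for $f,Tf,\tilde f,T\tilde f$ then reads $-1-Q^2+J^*J=0$.

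Next, let $g(X)=f(X+i\pi/2)$ for real $X$. Then $J=-2g(0)g'(0)$ and $(\im\bar gg')'=|g|^2\im a$. Also, $g\in L^2(0,\infty)$ and $\im\bar gg'\to-1/2$ as $X\to\infty$. If $J=0$, it follows that $\im a\int_0^\infty|g|^2=-1/2$.
\end{proof}

For real $a$, write $J=\sqrt{1+Q^2}\,e^{-i\varphi}$ with $\varphi$ continuous. In the upper half-plane, $L$ continues analytically with $\im L>0$. It is univalent there, because $\im L'<0$ on a convex domain. So the zeros of $J^*$ are simple, and they may be labeled $\omega_k$, where
\begin{equation}
L(\omega_k)=i\pi(k+\tfrac12)
\label{eq:omega}
\end{equation}
and $k$ ranges over a subset of $\{0,1,2,\ldots\}$. Let $\eta_k(a)=\im\omega_k/|a-\omega_k|^2$. The product for $J$ gives $\varphi'=\sum\eta_k$. The zeros of $1+iQ$ are the $\omega_k$ with $k$ even and the $\bar\omega_k$ with $k$ odd, so $\theta'=\sum(-1)^k\eta_k$. Therefore, with $\Phi_\pm=\varphi\pm\theta$,
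\begin{equation}
P:=\Phi_-'=2\sum_{k\ \mathrm{odd}}\eta_k,\qquad \Phi_+'=P+L'\sin2\theta.
\label{eq:P}
\end{equation}

By Lemma~\ref{lem:J}, $D=\cos\varphi/\sin\theta$, so $D^2=1$ is equivalent to $\cos\Phi_+\cos\Phi_-=0$. Now, $\varphi$ increases, $\cos\varphi=0$ at $a=-\lambda_1$, and $D>1$ for $a<a_0$. We may thus normalize $\varphi(-\lambda_1)=-\pi/2$. The sum for $P$ is not empty, since otherwise $D^2\equiv1$. Hence both $\Phi_\pm$ increase strictly from $-\pi/2$, with $0<\Phi_+-\Phi_-<\pi$. Their crossings of odd multiples of $\pi/2$ alternate, and we obtain the \emph{exact} quantization rule
\begin{equation}
\Phi_+(a_{j-1})=\Phi_-(b_j)=(j-\tfrac12)\pi,\qquad j\ge1.
\label{eq:rule}
\end{equation}

\section{Are the modes ordered by their soliton index?}\label{sec:order}

\subsection{Differential inequalities for the phase}

We use a theorem of Horv\'ath and Kiss \cite{hk06}: the Dirichlet eigenvalues $\mu_n$ of a Schr\"odinger operator on an interval, with a nonnegative single-well potential, satisfy $\mu_n/\mu_k\le n^2/k^2$ for $n\ge k$. Apply it to $U$ on intervals that exhaust the line. For $a>-2q$, it shows that $n^2\alpha_n$ is nondecreasing.

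Consequently, each tail $(\alpha_n)_{n\ge n_0}$ is \emph{majorized} by the multiple of $(n^{-2})_{n\ge n_0}$ with the same sum, because the difference of the two sequences changes sign only once, from negative to positive. By Karamata's inequality, the sum of a convex function vanishing at zero can only increase when the former sequence is replaced by the latter.

We define $\kappa=-L''/L'^2$ and $p=P/L'=d\Phi_-/dL$. Note that $\kappa$ is the derivative of $\ln(da/dL)$ with respect to $L$.

\begin{lemma}\label{lem:ineq}
For all $q>0$ and $a>-2q$:
\begin{enumerate}
\item[(i)] $0<\kappa\le2/5$, and $\kappa$ is nonincreasing;
\item[(ii)] $-\frac2\pi L'<P'/P\le\frac2{3\pi}L'$ and $P'\le0.084L'^2$, while $P'<0$ wherever $L\ge0$;
\item[(iii)] $dp/dL\ge-2\max(L,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\kappa=\sum\alpha_n^2/(\sum\alpha_n)^2$. Majorization bounds this by $(\pi^4/90)/(\pi^2/6)^2=2/5$. The Cauchy--Schwarz inequality gives $\kappa'\le0$.

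(ii) Fix an odd $k$ and put $\zeta=\omega_k-a$. Then $\eta_k'/\eta_k=2\re(1/\zeta)$, and Eq.~\eqref{eq:omega} gives
\begin{equation}
\sum_n\ln|1+\alpha_n\zeta|=-L(a),\qquad \sum_n\arg(1+\alpha_n\zeta)=\pi(k+\tfrac12)\ge\frac{3\pi}2.
\label{eq:sums}
\end{equation}
Suppose first that $\re\zeta\ge0$. The first sum is then positive, so $L<0$. Since $\arg(1+\alpha_n\zeta)\le\alpha_n\im\zeta$, we have $\im\zeta\ge\pi(k+\frac12)/L'$. Also, $2\re(1/\zeta)\le1/\im\zeta$ and $\eta_k'\le(3\sqrt3/8)(\im\zeta)^{-2}$. Terms with $\re\zeta<0$ have $\eta_k'<0$. This proves the upper bounds, since $(3\sqrt3/\pi^2)\sum_{i\ge0}(4i+3)^{-2}<0.084$.

Now let $\beta=-\re(1/\zeta)>0$ and $u_n=\alpha_n/\beta$. The lower bound amounts to $\sum u_n>\pi$. Suppose instead that $\sum u_n\le\pi$. The quantity $\arg(1+\alpha_n\zeta)$ is the angle subtended by the segment $[0,\alpha_n]$ at the point $-1/\zeta$, whose real part is $\beta$. It is less than $\pi$. If $u_n\le1$, the inscribed angle theorem bounds it by the convex function
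\[
\Omega(u_n)=\arcsin\frac{u_n}{2-u_n}.
\]
If $u_1\le1$, then $\pi\ge u_2+4u_2(\pi^2/6-1)$, so $u_2<0.88$ and $\Omega(u_n)\le1.03u_n$ for $n\ge2$. The angles then sum to at most $\pi/2+1.03(\pi-1)<3\pi/2$.

If $u_1>1$, then $\sum_{n\ge2}u_n<\pi-1<3.321\sum_{n\ge2}n^{-2}$. By majorization, the angles sum to at most
\[
\pi+\sum_{n\ge2}\Omega(3.321/n^2)\le\pi+0.791+0.230+0.56\cdot0.943<3\pi/2,
\]
where we used $\Omega(u)\le0.56u$ for the terms with $n\ge4$. Both cases contradict Eq.~\eqref{eq:sums}.

(iii) Since $\ln|1+w|\le\re w+|w|^2/2$, the first sum in Eq.~\eqref{eq:sums} gives $2\re(1/\zeta)\ge-\kappa L'-2L/(L'|\zeta|^2)$. Hence
\[
\frac{dp}{dL}=\frac{P'}{L'^2}+\kappa p\ge-\frac{4L}{L'^3}\sum_{k\ \mathrm{odd}}\frac{\eta_k}{|\omega_k-a|^2}.
\]
This settles the case $L\le0$. Since $|\arg(1+w)|\le\pi|w|$, the second sum in Eq.~\eqref{eq:sums} gives $L'|\zeta|\ge k+\frac12$. The case $L>0$ follows from $\eta_k\le1/|\zeta|$ and $\sum_{k\ \mathrm{odd}}(k+\frac12)^{-3}<\frac12$.
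\end{proof}

Combining (i) and (ii), we find
\begin{equation}
-\frac2\pi<\frac{d\ln p}{dL}\le\begin{cases}0.613,&L<0,\\0.4,&L\ge0.\end{cases}
\label{eq:logp}
\end{equation}

\subsection{Monotonicity of the index}

To interpolate between the modes, take any $x>-2q$. Define $y$ and $z$, with $x<y<z$, by
\[
\Phi_-(y)=\Phi_+(x),\qquad \Phi_+(z)=\Phi_+(x)+\pi.
\]
We call $[x,y]$ a band, $[y,z]$ a gap and their union a cell. Let $w=y-x$, $\gamma=z-y$ and $M(x)=\gamma/(w+\gamma)$. By Eq.~\eqref{eq:rule}, $m_j=M(a_{j-1})$. We write $\Delta_w$ and $\Delta_\gamma$ for the increments of $L$ over the band and the gap, and $\Delta$ for their sum. By definition,
\begin{equation}
\int_{\mathrm{band}}p\,dL=2\theta(x),\qquad \int_{\mathrm{gap}}p\,dL=\pi-2\theta(z).
\label{eq:cell}
\end{equation}

\begin{theorem}\label{th:order}
For every $\delta>0$, $w$ is strictly increasing and $M$ is strictly decreasing in $x$. In particular, the band lengths $b_j-a_{j-1}$ increase strictly with $j$, and $m_1>m_2>m_3>\cdots$.
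\end{theorem}

\begin{proof}
Use $\Phi_+(x)$ as the parameter. The points $x,y,z$ move with the speeds $1/\Phi_+'(x)$, $1/P(y)$ and $1/\Phi_+'(z)$. By Eq.~\eqref{eq:P}, the following conditions are therefore sufficient:
\begin{align*}
&\text{(a) $w$ increases if } P(y)-P(x)<L'(x)\sin2\theta(x); &&\text{(b) $\gamma$ decreases if } P(y)-P(z)<L'(z)\sin2\theta(z);\\
&\text{(c) $\Delta_w$ increases if } p(y)-p(x)<\sin2\theta(x); &&\text{(d) $\Delta_\gamma$ decreases if } p(y)-p(z)<\sin2\theta(z).
\end{align*}
We repeatedly use $\sin s\ge2s/\pi$ on $[0,\pi/2]$, and the fact that $L=0$ corresponds to $\theta=\pi/4$.

Condition (a) always holds. If $L(x)\ge0$, then $P$ decreases on the band. Otherwise, Lemma~\ref{lem:ineq}(ii) and Eq.~\eqref{eq:cell} give $P(y)-P(x)\le\frac2{3\pi}L'(x)\,2\theta(x)$, which suffices.

Condition (d) always holds as well. If $L(z)\le0$, use Lemma~\ref{lem:ineq}(iii). Otherwise, Eqs.~\eqref{eq:logp} and \eqref{eq:cell} give $p(y)-p(z)<\frac2\pi(\pi-2\theta(z))\le\sin2\theta(z)$.

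\emph{Case 1: $\theta(x)\le\pi/3$.} Here (c) holds, by Eqs.~\eqref{eq:logp} and \eqref{eq:cell}. Indeed, $0.613<2/\pi$ covers $\theta(x)<\pi/4$, and $0.4<\sin(2\pi/3)/(2\pi/3)$ covers the rest. Regarding $\kappa$ as a function of $L$, we have
\[
\frac\gamma w=\int_0^{\Delta_\gamma}\exp\left(\int_{L(y)}^{L(y)+s}\kappa\,dL\right)ds\bigg/\int_0^{\Delta_w}\exp\left(-\int_{L(y)-s}^{L(y)}\kappa\,dL\right)ds.
\]
Since $\kappa$ is nonincreasing, (c) and (d) show that the numerator decreases and the denominator increases.

\emph{Case 2: $\theta(x)>\pi/3$.} Here it is enough to prove (b). By Eq.~\eqref{eq:logp}, $d\ln p/dL>-1$. Thus Eq.~\eqref{eq:cell} and $Q(x)>\sqrt3$ give
\[
\frac{2\pi}3<p(y)e^{\Delta_w},\qquad p(y)(1-e^{-\Delta_\gamma})\le\frac2{Q(z)}\le\frac2{\sqrt3}e^{-\Delta_w-\Delta_\gamma}.
\]
It follows that $e^{\Delta_\gamma}\le1+\sqrt3/\pi$, and so $L'(y)/L'(z)\le e^{0.4\Delta_\gamma}<1.2$. By Lemma~\ref{lem:ineq}(ii),
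\[
P(y)-P(z)\le\frac2\pi L'(y)\,(\pi-2\theta(z))<0.77L'(z)\,(\pi-2\theta(z))<L'(z)\sin2\theta(z).
\]
The last step uses $\pi-2\theta(z)<\pi/3$ and $\sin(\pi/3)/(\pi/3)>0.82$.
\end{proof}

Thus, the solitons are precisely the first $\Nsol$ modes, whatever threshold is adopted. Moreover, counting them reduces to locating a single point:
\begin{equation}
M(x_m)=m\quad\Longrightarrow\quad N(m)=\left\lfloor\Phi_+(x_m)/\pi+\tfrac12\right\rfloor.
\label{eq:N}
\end{equation}

\section{How many solitons, and how many hidden modes?}\label{sec:count}

\subsection{Comparison with the classical actions}

Let $K(t)$ and $E(t)$ be the complete elliptic integrals with parameter $t$, and let $B(t)=\frac12\int_0^tK=E(t)-(1-t)K(t)$. We measure the distance from the top of the potential by
\[
t=\frac{2q-a}{4q},\qquad \varepsilon=\frac{a-2q}{4h}=-ht.
\]
For $a>-2q$, the classical counterparts of $L$ and $\varphi$ are
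\[
\ell(a)=\int_{\mathbb R}\big(\sqrt U-2h\cosh X\big)\,dX=-4hB(t),\qquad I(a)=\int_0^\pi(a-2q\cos2v)_+^{1/2}\,dv=4h\re B(1-t).
\]
In particular, $\ell'=K(t)/(2h)$.

\begin{lemma}\label{lem:L}
For $a>-2q$, we have $L\ge\ell$ and $L'\le\ell'$. For $a\ge0$, we also have $L-\ell\le\ell'/6$.
\end{lemma}

\begin{proof}
The function $g=(2f\tilde f/Q)^{1/2}$ solves the Ermakov equation $g''=Ug-g^{-3}$, and $2g^{-2}=(\ln(\tilde f/f))'$. By Eq.~\eqref{eq:f}, it follows that $L=\int(g^{-2}-2h\cosh X)\,dX$. An integration by parts gives
\[
L-\ell=\frac12\int_{\mathbb R}\Big[g'^2+\big(\sqrt U\,g-1/g\big)^2\Big]dX\ge0.
\]
This functional is convex in $g>0$, and the Ermakov equation is its Euler--Lagrange equation. Comparing with the trial function $U^{-1/4}$, for which the boundary terms vanish, we get
\[
L-\ell\le\frac1{32}\int U'^2U^{-5/2}=\frac1{48}\int U''U^{-3/2}.
\]
For $a\ge0$, we have $U''\le4U$, and so the right-hand side is at most $\ell'/6$.

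Finally, the Golden--Symanzik inequality \cite{s65} states that $\operatorname{Tr}e^{-s(-\partial^2+V)}\le(4\pi s)^{-1/2}\int e^{-sV}$ for $s>0$. Taking $V=U$ and integrating over $s$ gives $L'\le\ell'$.
\end{proof}

Next, define $F(s)=\frac12\ln(1+Q(s)^2)-\ell(s)\mathbf 1_{s>2q}$ for real $s$. By Lemma~\ref{lem:L}, $F\ge0$, and $F=\mathcal O(s^{-1/2}\ln s)$ as $s\to+\infty$. For $s<-2q$, comparison with a constant potential gives $D\ge\cosh(\pi\sqrt{-2q-s})$. Since $D^2Q^2\le1+Q^2$ by Lemma~\ref{lem:J}, we have
\begin{equation}
F(s)\le\tfrac12\sinh^{-2}\big(\pi\sqrt{-2q-s}\big)\qquad(s<-2q).
\label{eq:tail}
\end{equation}

\begin{lemma}\label{lem:disp}
For $a>-2q$,
\begin{equation}
\varphi(a)=I(a)+\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{F(s)}{s-a}\,ds.
\label{eq:disp}
\end{equation}
\end{lemma}

\begin{proof}
The function $\Lambda(a)=-4ihB(1-t)$ is analytic in the upper half-plane. Since $\im K(\mu+i0)=K(1-\mu)$ for $\mu>1$, its real part on the axis is $\ell\,\mathbf 1_{a>2q}$. Its imaginary part is $-I$ for $a>-2q$. Consider
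\[
\ln J(a)-\Lambda(a)-\frac1{\pi i}\int_{\mathbb R}\frac{F(s)}{s-a}\,ds.
\]
Its real part vanishes on the axis. That real part is $\mathcal O(1+|a|^{3/4})$ in the upper half-plane, where $|J(a)|\ge|J(\re a)|\ge1$ by Lemma~\ref{lem:J}. By reflection and Liouville's theorem, the function is constant. So Eq.~\eqref{eq:disp} holds up to a constant.

To fix the constant, take $a=b_j$ and let $j\to\infty$. Equation~\eqref{eq:rule} gives $\varphi=j\pi+o(1)$, and $|b_j-j^2|\le2q$ gives $I=j\pi+o(1)$. The integral tends to zero, because $F\in L^3$ and $F$ is Lipschitz on $(0,\infty)$.
\end{proof}

\subsection{An explicit count}

In this subsection, $h\ge5$. The only tabulated values needed are $K(0.3)=1.7139$, $K(0.5)=1.8541$, $K(0.7)=2.0754$, $B(0.3)=0.2456$ and $B(0.5)=0.4236$. Note that $\pi t/4\le B(t)\le1.05\,\pi t/4$ for $0\le t\le0.3$.

\begin{lemma}\label{lem:num}
If $a>-2q$ and $L(a)\le-3.98$, then $-10^{-4}\le\varphi-I\le0.1$. If also $L(a)\ge-4.5$, then $0<t<0.3$, $\kappa\le0.092$ and $p\ge1.19$.
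\end{lemma}

\begin{proof}
By Lemma~\ref{lem:L}, $0\le L-\ell\le0.031$ on $[0,2q]$. Hence $L\le\pi\varepsilon+0.031$ there. This bound persists on $(-\lambda_1,0)$, because $L-\pi\varepsilon$ is concave, negative at $a=0$ and nonnegative at $a=2q$. Consequently, $F\le0.532e^{2\pi\varepsilon}$ on $(-\lambda_1,2q)$.

At $t=0.3$, we have $L<-4.8$. So in the window $-4.5\le L\le-3.98$, we have $t<0.3$ and $1.2\le ht\le1.008|L|/\pi$. Concavity gives $L'\ge|L|/(4qt)\ge0.779/h$ in the window, and thus
\[
\kappa\le\frac{\alpha_1}{L'}\le\frac1{2.8h^2L'}\le0.092.
\]
By monotonicity, $\varepsilon\le-1.2$ and $L'\ge0.779/h$ whenever $L\le-3.98$.

We now split the integral in Eq.~\eqref{eq:disp} into four parts.
\begin{enumerate}
\item On $s<a-2h$, the contribution is negative. By Eq.~\eqref{eq:tail} and the concavity of $L$, its size is at most $(2h)^{-1}[10^{-8}+Q(a)^2/(4L'(a))]<10^{-4}$.
\item On $|s-a|<2h$, we have $0<Q<1$, and $Q$ is increasing and convex. Hence so is $F$. The contribution lies between $0$ and $2F(a+2h)\le0.014$.
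\item On $a+2h<s<2q$, we have $\varepsilon(s)-\varepsilon(a)\ge\frac12$ throughout, and $\varepsilon(s)-\varepsilon(a)\ge1$ where $\varepsilon(s)\ge-0.2$. The contribution lies between $0$ and $0.532(1+e^{-0.4\pi})/(2\pi)\le0.109$.
\item On $s>2q$, we use $0\le F\le\frac12\ln(1+e^{-2\ell})+\ell'/6$. Since $d\ell/d\varepsilon\ge\pi(1+\varepsilon/h)^{-1/2}$, we have $ds/(s-a)\le d\ell/(1.2\pi)$. So the first term contributes at most $(\pi^2/48)/(1.2\pi)\le0.055$. By Cauchy's formula for $K$, the second contributes $\pi K(1-t)/(12h)$. This is at most $0.120$, because $K(1-t)\le\frac\pi2+\frac12\ln(1/t)$ and $t\ge1.2/h$.
\end{enumerate}
The upper bounds add up to less than $0.1\pi$, which proves the first claim.

Finally, differentiating Eq.~\eqref{eq:disp} gives
\[
\varphi'-I'=\frac1\pi\,\mathrm{p.v.}\!\int\frac{F(s)-F(a)}{(s-a)^2}\,ds\ge-\frac{F(a)}{\pi h},
\]
by convexity on $|s-a|<2h$ and by $F\ge0$ elsewhere. Since $\theta'\le QL'$ and $L'\le\ell'$, we obtain $p\ge K(0.7)/K(0.3)-10^{-4}-e^{-3.98}>1.19$ in the window.
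\end{proof}

We also need an elementary form of $I$. For $0<t\le0.3$ and $Y=|\ell|$,
\begin{equation}
I=I_0(Y)+R,\qquad I_0(Y)=4h-\frac Y\pi\left(1+\ln\frac{16\pi h}Y\right),\qquad 0\le R\le0.035\,\frac{Y^2}h.
\label{eq:I0}
\end{equation}
To see this, let $\mathfrak n=\exp(-\pi K(1-t)/K(t))$ be the nome. Then $R$ vanishes at $Y=0$, and
\[
\pi\frac{dR}{dY}=\ln\frac{16\mathfrak n}t-\ln\frac{4B}{\pi t}.
\]
Legendre's relation gives $d\ln\mathfrak n/dt=\pi^2/(4t(1-t)K^2)$. The arithmetic--geometric mean gives $(1-t)^{1/4}\le\pi/(2K)\le(1+\sqrt{1-t})/2$. So the first logarithm lies in $[t/2,0.69t]$, and the second lies in $[0,t/2]$. Integrating, with $t\le Y/(\pi h)$, proves Eq.~\eqref{eq:I0}.

\begin{theorem}\label{th:count}
Let $h\ge5$, which holds for all $\delta\le0.0367$. Then Eq.~\eqref{eq:main} holds, and
\begin{equation}
0.82\le h(1+\uref)\le2.89.
\label{eq:urefbd}
\end{equation}
Moreover, for $1\le j\le\Nsol$, the soliton amplitudes are $A_j=4t_j-2(1+\uref)$, where
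\begin{equation}
\left|\frac{4h}\pi B(1-t_j)-\Big(j-\frac12\Big)\right|\le0.032.
\label{eq:amp}
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta_*=\pi/200$ and $L_*=\ln\tan\theta_*=-4.1535\ldots$, and define $s_*$ by $L(s_*)=L_*$. Consider a cell with $-4.5\le L(x)\le-4$, and write $p=p(x)\ge1.19$. By Lemma~\ref{lem:ineq}(iii), $d\Phi_-/dL$ is nondecreasing while $L\le0$. So Eq.~\eqref{eq:cell} gives $\Delta\le\pi/p\le2.64$, and the whole cell lies in $L<0$. For $L\le-4$, we also have $1\le dL/d\ln\theta\le1.001$.

\emph{Step 1: a lower bound for $M$.} Let $\rho$ be the mean of $P$ over the gap divided by its mean over the band. By Eq.~\eqref{eq:cell}, $M\ge0.99$ is equivalent to
\[
99\rho\,\theta(x)+\theta(z)\le100\theta_*,
\]
and the cases of equality correspond. Choose $s$ in the band at which $P$ equals its mean. To the right of $s$, Lemma~\ref{lem:ineq}(ii) gives $d(P^2)/d\Phi_-\le0.168L'(s)^2$. The mean of $P$ over the gap is its harmonic mean with respect to $d\Phi_-$, which is at most its root mean square. The $d\Phi_-$-average of $\Phi_--\Phi_-(s)$ over the gap is at most $\pi/2+\theta(x)<1.6$. Hence $\rho\le1+0.135/p^2$. Since $\theta(z)\le e^\Delta\theta(x)$, we conclude that
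\begin{equation}
M\le0.99\quad\Longrightarrow\quad\ln\frac{\theta_*}{\theta(x)}\le\sigma:=\frac{0.134}{p^2}+\frac{e^{\pi/p}-1}{100}.
\label{eq:low}
\end{equation}
Both $\sigma$ and $p\sigma$ decrease with $p$, so $\sigma\le0.225$ and $p\sigma\le0.268$.

\emph{Step 2: an upper bound for $M$.} Since $d\Phi_-/dL$ is nondecreasing on the cell, $\Delta_w/\Delta\ge2\theta(x)/\pi$. Since $0<\kappa\le0.092$ there,
\[
1-M\ge\Delta_w\Big/\int_0^\Delta e^{0.092s}\,ds\ge\frac{2\theta(x)}\pi\,e^{-0.047\Delta}.
\]
Here we used $\ln((e^s-1)/s)\le s/2+s^2/24$. Therefore,
\begin{equation}
M\ge0.99\quad\Longrightarrow\quad\ln\frac{\theta(x)}{\theta_*}\le\frac{0.047\pi}p\le0.125.
\label{eq:up}
\end{equation}

\emph{Step 3: the count.} Equations~\eqref{eq:low} and \eqref{eq:up} show that $M>0.99$ at $L(x)=-4.5$ and $M<0.99$ at $L(x)=-4$. So $M(x_*)=0.99$ at an intermediate point, where both estimates apply. We write
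\[
\Phi_+(x_*)-I_0(|L_*|)=[\Phi_-(x_*)-\Phi_-(s_*)]+[2\theta(x_*)-\theta_*]+[\varphi(s_*)-I(s_*)]+[I(s_*)-I_0(|L_*|)].
\]

If $x_*\ge s_*$, the first bracket is at most $1.001\cdot0.047\pi<0.149$. If $x_*<s_*$, then Eq.~\eqref{eq:logp} bounds its size by $p\int_0^{1.001\sigma}e^{0.613s}\,ds<0.29$. The second bracket lies in $[0.006,0.021]$. The third lies in $[-10^{-4},0.1]$, by Lemma~\ref{lem:num}.

For the fourth, Lemma~\ref{lem:L} gives $0\le Y-|L_*|\le0.143/h$ at $s_*$. Hence $R\le0.123$ and
\[
0\le I_0(|L_*|)-I_0(Y)\le\frac{0.143\ln(12.11h)}{\pi h}\le0.038.
\]
The four brackets thus add up to a number in $[-0.323,0.393]$. On the other hand,
\[
I_0(|L_*|)/\pi+\tfrac12=4h/\pi-c\ln(16h)+0.1966\ldots.
\]
Equation~\eqref{eq:N} now gives Eq.~\eqref{eq:main}, with $-0.11\le r\le0.121$.

\emph{Step 4: amplitudes and reference level.} By Eq.~\eqref{eq:up}, $L(x_*)<-4.02$. Also, $\Delta_w\le2\theta(x_*)/p<0.031$. So $L(b_j)<-3.98$ for $j\le\Nsol$. Lemma~\ref{lem:num} and Eq.~\eqref{eq:rule} then give Eq.~\eqref{eq:amp}, with $t_j=t(b_j)$.

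The point $a_N$ lies in the cell that starts at $x_*$, so $-4.5<L(a_N)\le-1.36$. Lemma~\ref{lem:L} gives $1.36/(1.05\pi)\le h\,t(a_N)\le4.531/\pi$. Since $1+\uref=2t(a_N)$, the remaining claims follow.
\end{proof}

Table~\ref{tb:sols} applies the theorem to the three smallest values of $\delta$ in \cite{c09}. In each case, the count is determined uniquely. For $\delta=0.0252843$, there are \emph{seven} solitons, rather than the six reported in the 2009 preprint. Seven is also the number of visible solitons that Salupere {\it et al.}\ found, as tabulated there. The value $\uref=-0.555$ listed in \cite{c09} for this case is excluded by Eq.~\eqref{eq:urefbd}.

\begin{table}[!ht]
\centering
\begin{tabular}{lcccc}
\toprule
$\delta$ & $h$ & $4h/\pi-c\ln(16h)+0.202$ & $\Nsol$ (proved) & $\Nsol$ in \cite{c09}\\
\midrule
$0.0178999$ & $10.267$ & $11.127$ & 11 & 11\\
$0.022$ (ZK) & $8.353$ & $8.778$ & 8 & 8\\
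$0.0252843$ & $7.268$ & $7.455$ & 7 & 6\\
\bottomrule
\end{tabular}
\caption{The number of solitons, from direct substitution into Eq.~\eqref{eq:main}.}
\label{tb:sols}
\end{table}

\subsection{The effect of the threshold}

The cutoff $0.99$ is a convention, and the hidden modes are counted by varying it. For $0<m<1$, let $\theta_m=\pi(1-m)/2$ and $\varepsilon_m=\pi^{-1}\ln\tan\theta_m$. We define
\begin{equation}
\nu_m=\frac{4h}\pi+\frac{\varepsilon_m}\pi\ln(16h)-\frac1\pi\arg\Gamma\big(\tfrac12+i\varepsilon_m\big)+\frac m2,
\end{equation}
using the continuous branch of the argument that vanishes at $\varepsilon_m=0$.

\begin{theorem}\label{th:asym}
As $\delta\to0$, uniformly for $m$ in compact subsets of $(0,1)$,
\begin{equation}
N(m)=\big\lfloor\nu_m+\mathcal O(1/\ln h)\big\rfloor.
\end{equation}
In particular, for fixed $0<m'<m<1$, the number of modes with $m'\le m_j<m$ is $\pi^{-1}(\varepsilon_{m'}-\varepsilon_m)\ln(1/\delta)+\mathcal O(1)$. If $m\le0.99$, these modes have the amplitudes $A_j=\pi m_j(h\ln h)^{-1}(1+\mathcal O(1/\ln h))$.
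\end{theorem}

\begin{proof}
We first show that, uniformly for bounded $\varepsilon$,
\begin{equation}
\varphi=4h+\varepsilon\ln(16h)-\arg\Gamma(\tfrac12+i\varepsilon)+\mathcal O(h^{-1}\ln h).
\label{eq:gamma}
\end{equation}
This is the known barrier-top phase \cite{c84,m92}, which we recover from Eq.~\eqref{eq:disp}.

Put $F_0=\frac12\ln(1+e^{-2\pi|\varepsilon|})$. For $|\varepsilon|\le h/2$, Lemma~\ref{lem:L} gives $L-\pi\varepsilon=\mathcal O((1+\varepsilon^2)/h)$. For $|\varepsilon|\ge h/2$, both $F_0$ and $F-(L-\ell)\mathbf 1_{\varepsilon>0}$ are $\mathcal O(e^{-\sqrt{|\varepsilon|}})$, by Eq.~\eqref{eq:tail} and the bounds on $L$ above. Hence, on the whole line,
\[
|F-F_0|\le Ch^{-1}(1+|\varepsilon|/h)^{-1/4}.
\]
Both functions are Lipschitz on bounded $\varepsilon$-intervals, uniformly in $h$. Splitting the integral at distance $1/h$ in $\varepsilon$ from the singularity, we see that replacing $F$ by $F_0$ costs $\mathcal O(h^{-1}\ln h)$.

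Now, the function $\ln(\sqrt{2\pi}/\Gamma(\frac12-i\varepsilon))-i\varepsilon\ln(-i\varepsilon)+i\varepsilon$ is analytic in the upper half-plane. It vanishes at infinity, and its real part on the axis is $F_0$. So $F_0$ contributes $\varepsilon\ln|\varepsilon|-\varepsilon-\arg\Gamma(\frac12+i\varepsilon)$ to Eq.~\eqref{eq:disp}. Since $I=4h+\varepsilon(1+\ln(16h/|\varepsilon|))+\mathcal O(h^{-1}\ln h)$, Eq.~\eqref{eq:gamma} follows.

Next, we work on a bounded $L$-interval. There $L=\pi\varepsilon+\mathcal O(1/h)$. By concavity, $L'$ is of exact order $1/h$, and so $\kappa\le\alpha_1/L'=\mathcal O(1/h)$. By Eq.~\eqref{eq:gamma}, the mean of $p$ over a unit interval is $\pi^{-1}\ln h+\mathcal O(1)$. Equation~\eqref{eq:logp} then gives $p=\mathcal O(\ln h)$, and Lemma~\ref{lem:ineq} gives $dp/dL=\mathcal O(1)$. Therefore,
\begin{equation}
d\Phi_\pm/dL=\pi^{-1}\ln h+\mathcal O(1),\qquad d^2\Phi_\pm/dL^2=\mathcal O(1).
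\label{eq:slope}
\end{equation}

A cell thus has $\Delta=\mathcal O(1/\ln h)$, and $\Phi_+'$ varies across it by a factor $1+\mathcal O(\ln^{-2}h)$. The increment of $\Phi_+$ is $2\theta(y)$ over the band and $\pi$ over the cell. Hence
\[
1-M=\frac{2\theta(y)}\pi\big(1+\mathcal O(\ln^{-2}h)\big).
\]
It follows that $x_m$ exists, and that its band ends at a point $y$ with $\varepsilon(y)=\varepsilon_m+\mathcal O(\ln^{-2}h)$. By Eq.~\eqref{eq:gamma},
\[
\Phi_+(x_m)=\Phi_-(y)=\pi(\nu_m-\tfrac12)+\mathcal O(1/\ln h).
\]
The count now follows from Eq.~\eqref{eq:N}. The amplitudes follow because Eq.~\eqref{eq:slope} gives $a_j-a_{j-1}=4\pi h(\ln h)^{-1}(1+\mathcal O(1/\ln h))$.
\end{proof}

For the cutoffs $0.1\le m_j<0.99$ used in \cite{c09}, the number of hidden modes is $C\ln(1/\delta)+\mathcal O(1)$, with $C\approx0.608$. It is unbounded, although the hidden modes form a vanishing fraction of the total. The leading term of $\Nsol$ is $4/(\sqrt3\pi^2\delta)\approx0.234/\delta$, to be compared with Zabusky's heuristic $0.2/\delta$ \cite{z81}. The logarithmic law has the same form as the one of Landau and Widom \cite{lw80} for time and frequency limiting.

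\section{The reference level as a function of the dispersion}\label{sec:ref}

We can now answer the question raised in \cite{c09} about $\uref$.

\begin{corollary}\label{cor:ref}
The count $\Nsol$ changes only on an infinite, locally finite subset of $0<\delta<\infty$, and only by one unit at a time. Between these values, $\uref$ rises continuously as $\delta$ decreases. Whenever a soliton is gained, $\uref$ jumps down. As $\delta\to0$,
\begin{equation}
h(1+\uref)=2\pi c-\frac{2\pi}{\ln h}\big(\Nsol+0.99-\nu_{0.99}\big)+\mathcal O(\ln^{-2}h).
\label{eq:saw}
\end{equation}
\end{corollary}

\begin{proof}
The band edges are simple periodic or antiperiodic eigenvalues, so each $m_j$ is analytic in $\delta$. By Theorems~\ref{th:order} and \ref{th:asym}, $m_j\to1$ as $\delta\to0$. Thus $m_j=0.99$ only at isolated values of $\delta$.

By Theorem~\ref{th:order}, at most one index equals $0.99$ at any given $\delta$. Since $m_j\to0$ as $j\to\infty$, the ordering also shows that only finitely many indices matter near that $\delta$. There are infinitely many changes, because $\Nsol\to\infty$.

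For fixed $N$, $-\uref=a_N/(2q)$ is an eigenvalue of $-6\delta^2\partial_\xi^2-\cos\pi\xi$. Its derivative with respect to $\delta$ is $12\delta\|\psi'\|^2/\|\psi\|^2>0$. When a soliton is gained, $a_N$ is replaced by the larger $a_{N+1}$.

Finally, let $m=0.99$, so that $\varepsilon_m=-\pi c$. By Eqs.~\eqref{eq:rule} and \eqref{eq:gamma}, the increment of $\Phi_+$ from $\varepsilon=\varepsilon_m$ to $a=a_N$ is $\pi(N+m-\nu_m)+\mathcal O(h^{-1}\ln h)$. Equation~\eqref{eq:slope} and $h(1+\uref)=-2\varepsilon(a_N)$ then give Eq.~\eqref{eq:saw}.
\end{proof}

Thus, $\uref$ is not monotone on \emph{any} interval $(0,\delta_0)$. Its graph is a sawtooth: the level follows one band edge until the next mode qualifies as a soliton, and then it switches to the next edge. The trend is $1+\uref\sim2\sqrt3\pi^2c\,\delta\approx14.39\,\delta$, which proves the limit $\uref\to-1$ suggested in \cite{c09}. The teeth have the asymptotic height $2\sqrt3\pi^2\delta/\ln(1/\delta)$.

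\section{Conclusion}\label{sec:concl}

An exact quantization rule allows the nonlinear Fourier spectrum of a cosine wave to be analyzed without a numerical eigenvalue solver. For every $\delta$, the modes are strictly ordered by their soliton index. For $\delta\le0.0367$, Eq.~\eqref{eq:main} gives the exact number of solitons whenever its explicit part is farther than $1/8$ from an integer, and it leaves two adjacent candidates otherwise. As $\delta\to0$, the undecided windows shrink, the number of hidden modes grows logarithmically, and the reference level approaches $-1$ along a sawtooth.

Two questions remain. First, we have not proved that each $m_j$ is monotone in $\delta$, which would show that a soliton, once gained, is never lost as $\delta$ decreases. Second, Lemma~\ref{lem:J} is special to the cosine. We do not know for which other initial conditions the ordering in Theorem~\ref{th:order} survives.

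\end{document}
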